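\documentclass[reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}

\newcommand{\Sympl}{\mathcal{S}ympl}
\newcommand{\Symcoarse}{\mathfrak{Sympl}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\BGm}{\mathrm{B}\mathbb{G}_m}
\newcommand{\cohom}{\mathrm{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
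\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rk}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Symplectic bundles over an arbitrary field]{Rationality of moduli stacks of symplectic bundles over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14D23, 14E08}

\keywords{Symplectic bundle, moduli stack, rationality, Galois cohomology}


\begin{abstract}
Let $L$ be a line bundle on a smooth projective curve $C$ of genus $g \geq 2$ over any field. We prove that the moduli stack of rank $2n$ symplectic bundles with values in $L$ is birational to $\BGm \times \Aa^r$ for some $r$ if and only if $n \cdot \deg(L)$ is odd. This removes all arithmetic hypotheses from a theorem of Biswas and Hoffmann; the curve need not even have a divisor of degree one. For $g \geq 9$, we show that the parity condition is optimal for the coarse moduli space as well: whenever $nd$ is even, there are a pointed curve of genus $g$ over some field and a line bundle of degree $d$ for which this space is not retract rational.
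\end{abstract}

\maketitle

\section{Introduction}

Consider stable vector bundles with fixed determinant on a smooth projective curve $C$ of genus $g \geq 2$. If rank and degree are coprime and the ground field $k$ is algebraically closed, their moduli space is rational by a theorem of King and Schofield \cite{KS}. Over other fields, the arithmetic of $C$ enters the question. Hoffmann \cite{Ho} extended the theorem to infinite fields when $C$ has a rational point, and Majumder and Sebastian \cite{MS} studied real curves.

The symplectic counterpart is due to Biswas and Hoffmann \cite{BH}. It concerns the stack $\Sympl_{2n,L}$ of vector bundles $E$ of rank $2n$ with a symplectic form $b: E \otimes E \to L$, where the line bundle $L$ is fixed and $b$ is taken up to scalars. Suppose that $n$ and $\deg(L)$ are odd, and that there are a point $P \in C(k)$ and a line bundle $I$ with
\begin{equation} \label{old}
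  \deg(L \otimes I^{2}) = 2g-1 \qquad\text{and}\qquad L \otimes I^{2} \not\cong \omega_C(P).
\end{equation}
Then $\Sympl_{2n,L}$ is birational to $\BGm \times \Aa^r$ for some $r$ by \cite[Theorem 5.2]{BH}. More recently, Dubey and Pawar \cite{DP} showed that this stack is $\Aa^1$-connected for all $n$ and $L$, provided that $k$ is infinite and $C$ has a rational point.

Theorem \ref{main} below settles the rationality question for these stacks over all fields: \emph{$\Sympl_{2n,L}$ is birational to $\BGm \times \Aa^r$ for some $r$ if and only if $n \cdot \deg(L)$ is odd.} It applies, for instance, to every curve over a finite field, and to curves of arbitrarily large odd index. The new assertion is that the parity condition suffices. Its necessity is a statement about Poincar\'e families of the kind proved in \cite{BH2}; we include a short argument valid for all $g \geq 2$. Corollary \ref{classes} determines what happens if $L$ is only given as a rational point of the Picard scheme.

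The coarse moduli space can be rational even when the stack is not. This happens for $g = 2$, $n=1$ and even degree \cite{NR}. One would therefore like to know all triples $(g, n, d)$ for which it is rational for every field, every curve of genus $g$ and every $L$ of degree $d$. Together with the above, Theorem \ref{converse} gives the answer for $g \geq 9$: \emph{this holds exactly when $nd$ is odd.} Our counterexamples have rational points, and their moduli spaces are not even retract rational. Florence and Reichstein \cite{FR} found a similar dichotomy for forms of $\overline{M}_{0,n}$. For even $nd$, we do not decide the question when $g \leq 8$, and we make no claim about the coarse moduli space over algebraically closed fields.

Both the induction on the rank and the starting point of our rationality proof come from \cite{BH}. There, the alternating form on $\cohom^0(E)$ obtained by evaluating $b$ at $P$ has a one-dimensional radical for general $E$, and the resulting section is studied through Hecke modifications at $P$. We use instead a linear form $\lambda$ on $\cohom^0(L)$ which need not come from a point. The key observation is that a section $s$ in the radical of $\lambda \circ b$ determines a nonzero differential on $C$. Once this differential and the symplectic bundle $s^{\perp}/s$ are fixed, the remaining conditions on $E$ are affine-linear. For the converse, we attach to each point of the coarse moduli space a Galois cohomology class of degree three, and we choose the curve so that every quadratic extension of the ground field kills this class.

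\section{Symplectic bundles and their automorphisms} \label{bundles}

Throughout, $k$ is a field with algebraic closure $\bar{k}$, the curve $C$ over $k$ is smooth, projective and geometrically connected of genus $g \geq 2$, and $L$ is a line bundle on $C$. A \emph{symplectic bundle} $(E,b)$ is a vector bundle $E$ with an alternating form $b: E \otimes E \to L$ that is nondegenerate in every fibre.

Let $\cB_n$ be the stack whose objects over a $k$-scheme $S$ are the symplectic bundles of rank $2n$ on $C \times S$ with values in the pullback of $L$, and whose morphisms are the isometries. Thus $\cB_0 = \Spec(k)$. The group $\Gm$ acts on $\cB_n$ by rescaling $b$, and for $n \geq 1$ the stack studied in \cite{BH} is the quotient
\begin{equation*}
  \Sympl_{2n,L} = [\cB_n/\Gm].
\end{equation*}
The stack $\cB_n$ is algebraic and smooth of dimension
\begin{equation*}
  r_n := n(2n+1)(g-1).
\end{equation*}
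It is geometrically irreducible, because $\Sympl_{2n,L}$ is irreducible over $\bar{k}$ by \cite[Corollary 3.11]{BH}. Tensoring with a line bundle $I$ identifies the stacks for $L$ with those for $L \otimes I^2$.

We will build symplectic bundles of rank $2n$ from a symplectic bundle $(G,c)$ of rank $2n-2$. Equip $\cO \oplus G \oplus L$ with the form
\begin{equation} \label{standard}
  b\big( (x,y,z), (x',y',z') \big) := xz' - x'z + c(y,y').
\end{equation}
Its isometries that fix $s := (1,0,0)$ and induce the identity on $s^{\perp}/s = G$ are the maps
\begin{equation*}
  u(\epsilon, \delta): (x,y,z) \longmapsto \big( x + c(\epsilon, y) + \delta z, \; y + \epsilon z, \; z \big),
\end{equation*}
where $\epsilon$ and $\delta$ are local sections of $G \otimes L^{-1}$ and of $L^{-1}$. In every characteristic, they satisfy
\begin{equation} \label{heisenberg}
  u(\epsilon, \delta) \, u(\epsilon', \delta') = u\big( \epsilon + \epsilon', \; \delta + \delta' + c(\epsilon, \epsilon') \big).
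\end{equation}
Cover $C$ by two affine open subsets. Given $\epsilon$ and $\delta$ on their intersection, gluing by $u(\epsilon,\delta)$ produces a symplectic bundle $E_{\epsilon, \delta}$ with a nowhere vanishing section $s$.

\begin{lemma} \label{simple}
  For $n \geq 1$, the open substack of $\cB_n$ where the vector bundle $E$ has only scalar endomorphisms is non-empty.
\end{lemma}
\begin{proof}
  We may assume $k = \bar{k}$. Put $d := \deg(L)$. We construct by induction such an $E$ which is moreover an iterated extension of line bundles of degrees $\lfloor d/2 \rfloor$ and $\lceil d/2 \rceil$. Let $G$ be the bundle already constructed in rank $2n-2$, with $G = 0$ for $n = 1$.

  A general line bundle of degree at most $1$ has no sections, since $g \geq 2$. For general $I$ of degree $\lfloor d/2 \rfloor$, there are therefore no nonzero maps, in either direction, between any two of $I$, $G$ and $I^{-1} \otimes L$. After tensoring with $I^{-1}$, we may assume $I = \cO$. By Riemann--Roch, we can choose $\epsilon$ with nonzero class in $\cohom^1(G \otimes L^{-1})$ if $n \geq 2$, and $\delta$ with nonzero class in $\cohom^1(L^{-1})$ if $n = 1$.

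  Every endomorphism of $E := E_{\epsilon,\delta}$ then preserves the filtration $\cO \subseteq s^{\perp} \subseteq E$, and is determined by the scalars through which it acts on the nonzero graded pieces. These scalars coincide, because the extensions between consecutive nonzero pieces do not split.
\end{proof}

We call this open substack, and also its image in $\Sympl_{2n,L}$, the \emph{simple locus}. The two simple loci are gerbes, banded by $\mu_2$ and by $\Gm$ respectively, over one and the same algebraic space
\begin{equation*}
  \Symcoarse_{2n,L}
\end{equation*}
of dimension $r_n$; see \cite[Corollaire 10.8]{LMB}. We refer to it as the coarse moduli space. It is birational to the coarse moduli scheme of stable symplectic bundles used in \cite{BH}.

A vector bundle on an open substack of $\Sympl_{2n,L}$ has \emph{weight} $j$ if the scalar automorphisms of $E$ act on its fibres through their $j$th power. A vector bundle on an open substack of $\cB_n$ is \emph{odd} if $\mu_2$ acts on its fibres through the inclusion $\mu_2 \subseteq \Gm$.

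We identify vector bundles with their total spaces. An \emph{affine bundle} is a torsor under a vector bundle. Two irreducible stacks are \emph{birational} if they have isomorphic non-empty open substacks.

\section{Reduction along a section} \label{reduction}

In this section, we assume that $n \geq 1$ and
\begin{equation*}
  e := \deg(L) + 2 - 2g \geq 1.
\end{equation*}
The line bundle $N := \omega_C \otimes L^{-1}$ then has negative degree $-e$. For a symplectic bundle $E$ of rank $2n$, Riemann--Roch and Serre duality give
\begin{equation} \label{serre}
  \chi(E) = ne \qquad\text{and}\qquad \cohom^i(E \otimes N) \cong \cohom^{1-i}(E)^*.
\end{equation}
Let $\cB_n^{\circ} \subseteq \cB_n$ be the open substack where $\cohom^1(E) = 0$, and put $\cB_0^{\circ} := \cB_0$. On $\cB_n^{\circ}$ we have $\cohom^0(E \otimes N) = 0$, and hence also $\cohom^0(E \otimes L^{-1}) = 0$. By cohomology and base change, there are odd vector bundles $\cH_n$ and $\cV_n$ on $\cB_n^{\circ}$ with fibres $\cohom^0(E)$ and $\cohom^1(E \otimes L^{-1})$. Their ranks are
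\begin{equation} \label{ranks}
  \rank(\cH_n) = ne \qquad\text{and}\qquad \rank(\cV_n) = n(\deg(L) + 2g-2).
\end{equation}
We put $\cV_0 := \Spec(k)$.

\begin{defn}
  Let $\cY_n$ be the stack of triples $(E,b,s)$, where $(E,b)$ is an object of $\cB_n$ and $s$ is a nowhere vanishing section of $E$ such that the symplectic bundle $G := s^{\perp}/s$ lies in $\cB_{n-1}^{\circ}$.
\end{defn}

Such a triple determines two exact sequences
\begin{equation} \label{sequences}
  0 \longto \cO \xrightarrow{\ s\ } E \longto \bar{E} \longto 0, \qquad
  0 \longto G \longto \bar{E} \xrightarrow{b(s,\,\cdot\,)} L \longto 0.
\end{equation}
The class of the second one defines a morphism $\cY_n \to \cV_{n-1}$. The first one, tensored with $N$, has a connecting homomorphism
\begin{equation*}
  \partial: \cohom^0(\bar{E} \otimes N) \longto \cohom^1(N).
\end{equation*}
The next lemma is a variant of the description in \cite[Section 3]{BH}.

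\begin{lemma} \label{torsor}
  The morphism $\cY_n \to \cV_{n-1}$ is a torsor under the vector group $\cohom^1(L^{-1})$. Translation by $\delta \in \cohom^1(L^{-1})$ leaves the second sequence in \eqref{sequences} unchanged, and it adds $b(s,t) \cdot \delta$ to $\partial(t)$, where $b(s,t) \in \cohom^0(\omega_C)$.
\end{lemma}
\begin{proof}
  We work over an affine base scheme, with $(G,c)$ fixed. Over each of our two affine subsets of $C$, the surjection $b(s, \cdot): E \to L$ splits. The image of a splitting spans a nondegenerate plane together with $s$, and the orthogonal complement of this plane is identified with $G$. So $(E,b,s)$ has the form \eqref{standard} there, and it is globally isomorphic to some $E_{\epsilon,\delta}$.

  The fibre of $\cY_n$ over $(G,c)$ is thus the groupoid of torsors under the sheaf of groups $U$ formed by the $u(\epsilon,\delta)$. By \eqref{heisenberg}, there is a central extension
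  \begin{equation*}
    0 \longto L^{-1} \longto U \longto G \otimes L^{-1} \longto 0.
  \end{equation*}
  Its two outer terms have no global sections, and they are not changed by twisting with a $U$-torsor. Hence $U$-torsors have no nontrivial automorphisms, and $\cohom^1(L^{-1})$ acts simply transitively on the non-empty fibres of $\cohom^1(U) \to \cohom^1(G \otimes L^{-1})$. The bundles $E_{\epsilon,0}$ show that no fibre is empty.

  The action multiplies the gluing map by $u(0,\delta)$. This does not affect the gluing of $G \oplus L$, which defines $\bar{E}$. It changes the class of the first sequence in \eqref{sequences} by the pullback of $\delta$ along $\bar{E} \to L$, for the appropriate sign convention. The formula for $\partial$ follows.
\end{proof}

Let $\cY_n^{\circ} \subseteq \cY_n$ be the open substack where $\cohom^1(E) = 0$. It is also an open substack of $\cH_n$.

\begin{lemma} \label{nonempty}
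  The stacks $\cB_n^{\circ}$ and $\cY_n^{\circ}$ are non-empty. In particular, $\cY_n$ is birational to $\cH_n$.
\end{lemma}
\begin{proof}
  We may assume $k = \bar{k}$. Taking orthogonal sums reduces us to $n = 1$. For the extension $E$ of $L$ by $\cO$ with class $\delta \in \cohom^1(L^{-1})$, we have
  \begin{equation*}
    \cohom^1(E)^* \cong \cohom^0(E \otimes N) \cong \{ w \in \cohom^0(\omega_C) \mid w \cdot \delta = 0 \}.
  \end{equation*}
  Multiplication by $w \neq 0$ embeds $L^{-1}$ into $N$ with colength $2g-2$. Since $\cohom^0(N) = 0$, the map
  \begin{equation} \label{mult}
    w: \cohom^1(L^{-1}) \longto \cohom^1(N)
  \end{equation}
  is surjective with kernel of dimension $2g-2$. The union of these kernels has dimension at most $3g-3$, whereas $\dim \cohom^1(L^{-1}) = 3g-3+e$. A general $\delta$ therefore gives $\cohom^1(E) = 0$. The last claim follows because $\cY_n$ is irreducible by Lemma \ref{torsor}.
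\end{proof}

Now let $\lambda$ be an element of $\cohom^1(N) = \cohom^0(L)^*$. For every symplectic bundle $(E,b)$, it defines an alternating form
\begin{equation*}
  b_{\lambda} := \lambda \circ b \qquad\text{on } \cohom^0(E).
\end{equation*}
Under the duality \eqref{serre}, the linear form $b_{\lambda}(s, \cdot)$ corresponds up to sign to the product $s \cdot \lambda \in \cohom^1(E \otimes N)$. Consequently,
\begin{equation} \label{radical}
  \rad(b_{\lambda}) = \{ s \in \cohom^0(E) \mid s \cdot \lambda = 0 \}.
\end{equation}

\begin{defn}
  For $\lambda \neq 0$, let $\cX_{n,\lambda}$ be the stack of tuples $(E,b,s,t)$, where $(E,b,s)$ is an object of $\cY_n$ and $t$ is a section of $\bar{E} \otimes N$ with $\partial(t) = \lambda$. Let $\cX_{n,\lambda}^{\circ}$ be its open substack where $\cohom^1(E) = 0$.
\end{defn}

Such a $t$ exists if and only if $s \cdot \lambda = 0$, and it is unique if $\cohom^0(E \otimes N) = 0$. Hence $\cX_{n,\lambda}^{\circ}$ is the closed substack of $\cY_n^{\circ}$ defined by the condition $s \in \rad(b_{\lambda})$.

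For $G$ in $\cB_{n-1}^{\circ}$ and $0 \neq w \in \cohom^0(\omega_C)$, the argument used for \eqref{mult} shows that
\begin{equation*}
  w: \cohom^1(G \otimes L^{-1}) \longto \cohom^1(G \otimes N)
\end{equation*}
is surjective with kernel of dimension $4(n-1)(g-1)$. These kernels form a vector bundle
\begin{equation*}
  \cZ_{n-1} \longto \cB_{n-1}^{\circ} \times \big( \cohom^0(\omega_C) \setminus \{0\} \big).
\end{equation*}

\begin{prop} \label{linear}
  Let $\lambda \neq 0$. Sending $(E,b,s,t)$ to the second sequence in \eqref{sequences} and the differential $w := b(s,t)$ makes $\cX_{n,\lambda}$ an affine bundle of rank $2g-2$ over $\cZ_{n-1}$. In particular, $\cX_{n,\lambda}$ is smooth and geometrically irreducible of dimension $r_n + 1$.
\end{prop}
\begin{proof}
  Let $\epsilon$ be the class of the second sequence in \eqref{sequences}. Over any affine base, there is an exact sequence
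  \begin{equation*}
    0 = \cohom^0(G \otimes N) \longto \cohom^0(\bar{E} \otimes N) \longto \cohom^0(\omega_C) \xrightarrow{\ \cdot \epsilon\ } \cohom^1(G \otimes N).
  \end{equation*}
  So giving $t$ amounts to giving $w$ with $w \cdot \epsilon = 0$. The equation $\partial(t) = \lambda$ forces $w$ to be nonzero at every point of the base. Thus $\cX_{n,\lambda}$ is the fibre over $\lambda$ of the morphism
  \begin{equation*}
    \cY_n \times_{\cV_{n-1}} \cZ_{n-1} \longto \cohom^1(N), \qquad (E,b,s,t) \longmapsto \partial(t).
  \end{equation*}
  By Lemma \ref{torsor}, the source is an $\cohom^1(L^{-1})$-torsor over $\cZ_{n-1}$, and this morphism is affine-linear on it with linear part \eqref{mult}. The latter is surjective with kernel of rank $2g-2$, which proves the first claim. The dimension is
  \begin{equation*}
    r_{n-1} + g + 4(n-1)(g-1) + (2g-2) = r_n + 1. \qedhere
  \end{equation*}
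\end{proof}

\section{Rationality of odd vector bundles}

The results of this section replace \cite[Proposition 4.4]{BH} for curves without a rational point. The following comparison of vector bundles goes back to \cite{KS}; see also \cite{Ho}.

\begin{lemma} \label{compare}
  Let $m \geq 1$, and let $\cV$ and $\cW$ be odd vector bundles on non-empty open substacks of $\cB_m$ with $\rank(\cV) \geq \rank(\cW) \geq 1$. Then $\cW$ is birational to a variety, and $\cV$ is birational to the product of $\cW$ with an affine space.
\end{lemma}
\begin{proof}
  We restrict both bundles to a common open part of the simple locus. The group scheme $\mu_2$ acts freely on the nonzero vectors in $\cW$, so $\cW$ has a dense open substack which is a variety.

  The bundle of homomorphisms from $\cV$ to $\cW$ has trivial $\mu_2$-action, so it descends to the coarse moduli space. Its generic fibre is a vector space over the function field of $\Symcoarse_{2m,L}$, and the surjective maps form a non-empty Zariski open subset of it. This subset has a rational point, because the function field is infinite. After shrinking the base, we obtain a surjection $\cV \to \cW$. It makes $\cV$ an affine bundle over $\cW$, and affine bundles over varieties are Zariski locally trivial.
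\end{proof}

\begin{prop} \label{auxiliary}
  Suppose that $\deg(L)$ is odd, and let $m \geq 1$. Every odd vector bundle of rank at least $m(g-1)$ on a non-empty open substack of $\cB_m$ is birational to an affine space over $k$.
\end{prop}
\begin{proof}
  Let $\iota$ be the least positive degree of a line bundle on $C$. It divides $\deg(L)$, so it is odd. It also divides $2g-2$, and hence $\iota \leq g-1$. The integer $e = \deg(L) + 2 - 2g$ is an odd multiple of $\iota$, and replacing $L$ by $L \otimes I^2$ changes it by an arbitrary multiple of $2\iota$. We may therefore assume $e = \iota$.

  Then $1 \leq \rank(\cH_m) \leq m(g-1)$, so by Lemma \ref{compare} it suffices to treat $\cH_m$. By Lemmas \ref{torsor} and \ref{nonempty}, $\cH_m$ is birational to an affine bundle over $\cV_{m-1}$. For $m = 1$, this base is a point. For $m \geq 2$, it is an odd vector bundle of rank at least $(m-1)(g-1)$ by \eqref{ranks}, and we conclude by induction on $m$.
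\end{proof}

\section{The rationality criterion}

Suppose that $n$ and $e \geq 1$ are odd. We call a nonzero element $\lambda \in \cohom^1(N)$ \emph{good} if $\cX_{n,\lambda}^{\circ}$ has a $\bar{k}$-point at which $\rad(b_{\lambda})$ is spanned by $s$. We need a good $\lambda$ that is defined over $k$. The two parts of the next lemma will provide one for finite and for infinite fields, respectively.

\begin{lemma} \label{good}
  Suppose that $k = \bar{k}$, and that $n$ and $e$ are odd.
  \begin{itemize}
   \item[(i)] If $e = 1$, then every $\lambda \neq 0$ is good.
   \item[(ii)] If $e \geq 4g+1$, then all $\lambda$ in a dense open subset of $\cohom^1(N)$ are good.
  \end{itemize}
\end{lemma}
\begin{proof}
  (i) The stack $\cY_2^{\circ}$ has dimension $r_2 + 2$ by Lemma \ref{nonempty}, whereas $\cX_{2,\lambda}$ has dimension $r_2+1$ by Proposition \ref{linear}. So there is a symplectic bundle of rank $4$ with vanishing $\cohom^1$ for which $b_{\lambda} \neq 0$. Its space of sections has dimension $2$, so $b_{\lambda}$ is nondegenerate on it. Let $G$ be the orthogonal sum of $(n-1)/2$ copies of this bundle, and let $(E_1, b, s)$ be a point of $\cY_1^{\circ}$. Then $\cohom^0(E_1) = k s$, and the orthogonal sum $E_1 \perp G$ shows that $\lambda$ is good.

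  (ii) Each $\lambda \in \cohom^1(N)$ is the class of an extension
  \begin{equation*}
    0 \longto \cO \longto F_{\lambda} \longto N^{-1} \longto 0.
  \end{equation*}
  Let $E$ be a symplectic bundle with $\cohom^1(E) = 0$. Applying $\Hom(\,\cdot\,, E)$ and using \eqref{serre} and \eqref{radical}, we see that restriction to $\cO$ is an isomorphism
  \begin{equation} \label{hom}
    \Hom(F_{\lambda}, E) \xrightarrow{\ \sim\ } \rad(b_{\lambda}).
  \end{equation}

  Choose an effective divisor $D$ of degree $(e-1)/2 \geq 2g$. Part (i) applies to $L(-2D)$ and any nonzero class $\lambda'$ for this line bundle. It provides $(E_1, b, s)$ and $G$ such that $\Hom(F_{\lambda'}, E_1 \perp G)$ is spanned by a map $\varphi: F_{\lambda'} \to E_1$ which extends $s$. In particular, $\varphi$ is nonzero in every fibre. It is also generically injective, since otherwise it would take values in the subbundle $\cO \cdot s$ and would split the extension $F_{\lambda'}$.

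  The bundle $F := F_{\lambda'}(D)$ is globally generated, being an extension of line bundles of degree at least $2g$. For $\sigma \in \cohom^0(F)$, the vanishing of $\varphi(\sigma)$ at a given point of $C$ is therefore a condition of codimension $2$, except at finitely many points where it has codimension $1$. So we can choose $\sigma$ such that $\varphi(\sigma)$ vanishes nowhere. Then $\sigma$ vanishes nowhere, and its cokernel is $\det(F) \cong N^{-1}$. This identifies $F$ with $F_{\lambda}$ for some $\lambda$.

  Consider the $L$-valued symplectic bundle $E := E_1(D) \perp G(D)$, which has $\cohom^1(E) = 0$. By \eqref{hom}, the radical of $b_{\lambda}$ is spanned by $\varphi(\sigma)$. Thus $b_{\lambda}$ is nondegenerate on $\cohom^0(G(D))$, and its radical on $\cohom^0(E_1(D))$ is a line spanned by a nowhere vanishing section. For this fixed $E$, both properties are open conditions on $\lambda$, since $\dim \cohom^0(E_1(D)) = e$ is odd. They imply that $\lambda$ is nonzero and good.
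\end{proof}

\begin{rem}
  The bundle $F_{\lambda}^* \otimes E$ carries a quadratic form with values in $\omega_C$. In view of \eqref{hom}, the constant parity of $\dim \rad(b_{\lambda})$ is an instance of the phenomenon studied by Mumford \cite{Mu}. We will not use this.
\end{rem}

\begin{thm} \label{main}
  Let $L$ be a line bundle on a smooth, projective, geometrically connected curve $C$ of genus $g \geq 2$ over any field $k$, and let $n \geq 1$. The following conditions are equivalent:
  \begin{itemize}
   \item[(i)] The integer $n \cdot \deg(L)$ is odd.
   \item[(ii)] $\Sympl_{2n,L}$ is birational over $k$ to $\BGm \times \Aa^{r_n}$.
   \item[(iii)] $\Sympl_{2n,L} \times \Aa^j$ is birational over $\bar{k}$ to $\BGm \times \Aa^{r_n+j}$ for some $j \geq 0$.
  \end{itemize}
  If they hold, then the coarse moduli space $\Symcoarse_{2n,L}$ is rational over $k$.
\end{thm}
\begin{proof}
  (i) $\Rightarrow$ (ii): If $k$ is finite, then $C$ has a divisor of degree $1$ by F.~K.~Schmidt's theorem. Replacing $L$ by some $L \otimes I^2$, we can then achieve $e = 1$. If $k$ is infinite, we take for $I$ a power of $\omega_C$ and achieve $e \geq 4g+1$. In both cases, Lemma \ref{good} yields a good $\lambda$ which is defined over $k$. Put $\cX := \cX_{n,\lambda}$.

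  The form $b_{\lambda}$ is alternating, and $\cH_n$ has odd rank. Hence the locus in $\cB_n^{\circ}$ where $\dim \rad(b_{\lambda}) = 1$ is open. It is non-empty because $\lambda$ is good. Locally on it, $\cH_n$ is the orthogonal sum of a nondegenerate subbundle and a line bundle. So the radicals form a line subbundle $\cR$ of $\cH_n$ there, compatibly with base change. Let $\cR^{\times}$ be the complement of its zero section.

  The locus in $\cX_{n,\lambda}^{\circ}$ where $s$ spans the radical is a non-empty open substack of both $\cX$ and $\cR^{\times}$. The group $\Gm$ acts compatibly on these two irreducible stacks, rescaling $b$ and keeping $E$, $s$ and $t$ fixed. Therefore $[\cR^{\times}/\Gm]$ is birational to $[\cX/\Gm]$.

  Since rescaling $b$ does not change the radical, $\cR$ descends to a line bundle of weight $1$ on an open substack of $\Sympl_{2n,L}$, with frame bundle $[\cR^{\times}/\Gm]$. On a $\Gm$-gerbe, the frame bundle of a line bundle of weight $1$ maps isomorphically to the coarse space, and so trivialises the gerbe. Thus $\Sympl_{2n,L}$ is birational to $\BGm \times \Symcoarse_{2n,L}$, and $\Symcoarse_{2n,L}$ is birational to $[\cX/\Gm]$.

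  It remains to prove that $[\cX/\Gm]$ is birational to an affine space. Rescaling $b$ rescales $w = b(s,t)$ by the same factor. Choose an affine hyperplane $T \subseteq \cohom^0(\omega_C)$ over $k$ which does not contain $0$. The substack $\cX|_T$ where $w \in T$ then maps isomorphically onto a dense open substack of $[\cX/\Gm]$. By Proposition \ref{linear}, it is an affine bundle over $\cZ_{n-1}|_T$.

  If $n = 1$, then $\cZ_{n-1}|_T = T$ is an affine space. If $n \geq 3$, then the generic fibre of $\cZ_{n-1}|_T \to T$ is an odd vector bundle of rank $4(n-1)(g-1)$ on $\cB_{n-1}^{\circ} \otimes_k k(T)$. Proposition \ref{auxiliary}, applied over the field $k(T)$, shows that this fibre is birational to an affine space over $k(T)$. As $k(T)$ is purely transcendental over $k$, we conclude that $\cZ_{n-1}|_T$ and $\cX|_T$ are birational to affine spaces over $k$. This proves (ii), and also the rationality of $\Symcoarse_{2n,L}$.

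  (ii) $\Rightarrow$ (iii) is clear.

  (iii) $\Rightarrow$ (i): We may assume $k = \bar{k}$. Suppose that $n \cdot \deg(L)$ is even. Then there is a vector bundle $G$ of rank $n$ with an isomorphism $\theta: G \to G' := G^* \otimes L$. Indeed, we can take $(\cO \oplus L)^{\oplus n/2}$ if $n$ is even, and $I^{\oplus n}$ with $I^2 \cong L$ if $\deg(L)$ is even. Give $E := G \oplus G'$ its hyperbolic symplectic form. The automorphism group of $E$ in $\Sympl_{2n,L}$ contains the torus $\Gm^2$ which rescales the two summands. It also contains an isometry which extends $\theta$ and interchanges the summands. Every character of this group therefore restricts to a power of $(t_1, t_2) \mapsto t_1 t_2$ on the torus, and has even weight on the scalars.

  On the other hand, an isomorphism of connected $\Gm$-gerbes acts on the band by $\pm 1$. Restricting to a general point of $\Aa^j$, condition (iii) hence yields a line bundle of weight $\pm 1$ on a non-empty quasi-compact open substack of $\Sympl_{2n,L}$. By smoothness, it extends to a line bundle on a quasi-compact open substack containing $E$. By connectedness, the extension still has weight $\pm 1$. This is a contradiction.
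\end{proof}

One may also let the line bundle of values vary among those of degree $d$. The simple locus of the resulting stack has a coarse space $\Symcoarse_{2n,d}$, which maps to the component $\Pic^d_{C/k}$ of the Picard scheme. We denote its fibre over $\ell \in \Pic^d_{C/k}(k)$ by $\Symcoarse_{2n,\ell}$. If $C(k)$ is empty, then $\ell$ need not come from a line bundle on $C$.

\begin{cor} \label{classes}
  Suppose that $nd$ is odd.
  \begin{itemize}
   \item[(i)] Let $\ell \in \Pic^d_{C/k}(k)$. Then $\Symcoarse_{2n,\ell}$ is rational over $k$ if and only if $C$ has a divisor of odd degree. For odd $g$, the existence of $\ell$ implies this condition.
   \item[(ii)] If $g$ is odd, or if $C$ has a divisor of odd degree, then $\Symcoarse_{2n,d}$ is birational to $\Aa^{r_n} \times \Pic^d_{C/k}$.
  \end{itemize}
\end{cor}
\begin{proof}
  (i) The obstruction to representing $\ell$ by a line bundle lies in $\Br(k)$. It is killed by the degree of every closed point of $C$. The determinant of cohomology shows that it is also killed by $d+1-g$. If $g$ is odd or $C$ has a divisor of odd degree, then some odd multiple $(2j+1)\ell$ is therefore represented by a line bundle $L$, which has odd degree. The Picard scheme acts on the coarse spaces by tensor product, and $j\ell$ gives an isomorphism $\Symcoarse_{2n,\ell} \cong \Symcoarse_{2n,L}$. Now Theorem \ref{main} applies.

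  Conversely, suppose that $\Symcoarse_{2n,\ell}$ is rational. We may assume that $k$ is infinite, so this space has a $k$-point. The $\Gm$-gerbe over that point carries a line bundle of odd weight $n(d+2-2g)$, namely the determinant of the cohomology of $E$. Its Brauer class thus has odd order, and it splits over an extension $k'/k$ of odd degree. So $C_{k'}$ has a line bundle of degree $d$, whose norm to $C$ has odd degree.

  (ii) Apply (i) to the generic point of $\Pic^d_{C/k}$.
\end{proof}

\section{Irrationality of some coarse moduli spaces}

In this section, all fields contain $\mathbb{C}$, and $\cohom^i(F)$ denotes the Galois cohomology of a field $F$ with coefficients in $\mu_2 = \mathbb{Z}/2$. The ground field will be
\begin{equation} \label{fields}
  K = K_0 := \mathbb{C}((t_1))((t_2))((t_3)) \qquad\text{or}\qquad K = \bigcup_{j \geq 1} K_0((z^{1/j})).
\end{equation}
In both cases, the absolute Galois group is $\widehat{\mathbb{Z}}^3$, and $\cohom^*(K)$ is the exterior algebra on the classes $(t_1)$, $(t_2)$, $(t_3)$. Moreover, $K$ is henselian for a nontrivial valuation. So a smooth connected $K$-variety with one rational point has a Zariski dense set of them.

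Let $A \in \cohom^2(F)$ be the class of a $\mu_2$-gerbe $\mathcal{G}$ over $F$. An \emph{$A$-twisted} vector bundle on an $F$-scheme $X$ is a vector bundle on $X \times_F \mathcal{G}$ on which $-1 \in \mu_2$ acts as $-1$. The homomorphisms between two such bundles form an ordinary vector bundle on $X$, and the determinant of one of even rank is an ordinary line bundle. Over a field, twisted vector spaces of equal rank are isomorphic, and their endomorphism algebras are central simple of class $A$. The possible ranks are the multiples of the index of $A$.

Fix $n \geq 1$ and $d$ with $nd$ even. Let $P$, $Q$, $R$ be distinct rational points of a curve $C$ over $K$, and put
\begin{equation*}
  L := \cO(dR) \qquad\text{and}\qquad I := \cO(\tfrac{nd}{2} R).
\end{equation*}
Let $F$ be an extension field of $K$, and let $(E,b)$ be an $A$-twisted $L$-valued symplectic bundle of rank $2n$ on $C_F$. The Pfaffian of $b$ identifies $\det(E)$ with $L^n = I^2$. For each point $x$ of $C_F$, closed or generic, choose an isomorphism
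\begin{equation*}
  \psi: E_P \otimes_F F(x) \longto E_x
\end{equation*}
of twisted vector spaces. Its determinant is a nonzero element in the square of the line $I_P^{-1} \otimes I_x$, so it has a well-defined class in $F(x)^*/F(x)^{*2}$. We put
\begin{equation*}
  \alpha(x) := A \cup (\det \psi) \in \cohom^3(F(x)) \qquad\text{and}\qquad \Phi(E) := \alpha(Q) \in \cohom^3(F).
\end{equation*}
Changing $\psi$ multiplies $\det \psi$ by a reduced norm. Reduced norms are products of norms from fields that split $A$, so $\alpha(x)$ is independent of $\psi$ by the projection formula. In particular, $\alpha(P) = 0$. This is the Merkurjev--Suslin invariant of a torsor under a group of type $\mathrm{SL}_1$ \cite{Su}. Classes of this shape on curves also occur in the study of zero-cycles on quadric fibrations \cite{CS}.

A point $y \in \Symcoarse_{2n,L}(F)$ determines a $\mu_2$-gerbe over $F$, namely the fibre of $\cB_n$, together with a twisted symplectic bundle $E$. We write $\Phi(y) := \Phi(E)$. This class is compatible with field extensions.

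\begin{lemma} \label{vanishing}
  If $\cO(P-Q)$ is a square in $\Pic(C_F)$, then $\Phi(E) = 0$.
\end{lemma}
\begin{proof}
  An isomorphism $\psi$ at a closed point $x$ extends to a neighbourhood of $x$. Hence the class $\alpha(\eta)$ at the generic point $\eta$ is unramified at $x$, with value $\alpha(x)$. By assumption, there is a rational function $h$ whose divisor is congruent to $P - Q$ modulo $2$. The residue of $\alpha(\eta) \cup (h)$ at $x$ is $\ord_x(h) \cdot \alpha(x)$. On a projective curve, the corestrictions of the residues of a class add up to zero \cite[Proposition 2.2]{Ro}. Thus $\alpha(Q) = \alpha(P) = 0$.
\end{proof}

Recall that a variety is \emph{retract rational} if the identity of some dense open subset factors through an open subset of an affine space. Stably rational varieties over $K$ have this property.

\begin{prop} \label{criterion}
  Suppose that $\cO(P-Q)$ becomes a square over every quadratic extension of $K$, and that $\Phi(E) \neq 0$ for some twisted symplectic bundle $E$ of rank $2n$ on $C$. Then $\Symcoarse_{2n,L}$ is not retract rational over $K$.
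\end{prop}
\begin{proof}
  Let $f: V \to \Symcoarse_{2n,L}$ be a morphism from a non-empty open subset $V \subseteq \Aa^1_K$. We first show that $\Phi \circ f$ is constant on $V(K)$.

  Let $\phi \in \cohom^3(K(V))$ be the invariant of the generic point, and let $\rho \in \cohom^2(K(x))$ be its residue at a closed point $x \in \Aa^1_K$. By Lemma \ref{vanishing}, $\phi$ dies in $K'(V)$ for every quadratic extension $K'/K$. Hence $\rho$ dies in every compositum $K(x) K'$. If $K(x)/K$ has even degree, then this abelian extension contains some $K'$, and so $\rho = 0$. If it has odd degree, then $\cohom^*(K(x)) = \cohom^*(K)$. A nonzero $\rho$ would then be $(a_1) \cup (a_2)$ for some basis $a_1, a_2, a_3$ of $K^*/K^{*2}$. But $a_1$ and $a_2$ stay independent modulo squares in $K(x)(\sqrt{a_3})$, whose cohomology is again an exterior algebra, so this class would survive there. Hence $\rho = 0$ in both cases.

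  A class without residues on the affine line is constant \cite[Proposition 2.2]{Ro}, so $\phi \in \cohom^3(K)$. Near any $v \in V(K)$, the gerbe has a class in \'etale cohomology, and $\psi$ can be chosen in the family. Therefore $\phi$ specialises to $\Phi(f(v))$, which proves our first claim.

  Suppose now that $\Symcoarse_{2n,L}$ is retract rational. Then it has a dense open subscheme $U$ in which any two rational points are joined by a morphism $f$ as above. So $\Phi$ is constant on $U(K)$.

  Let $E$ be any $A$-twisted symplectic bundle of rank $2n$ on $C$. We claim that $\Phi(E)$ occurs as a value on $U(K)$. The stack of $A$-twisted symplectic bundles becomes isomorphic to $\cB_n$ over a finite Galois extension splitting $A$. It is therefore algebraic, smooth and geometrically irreducible, and its simple locus is a gerbe over $\Symcoarse_{2n,L}$. By \cite[Th\'eor\`eme 6.3]{LMB}, the point $E$ lifts to a rational point $o$ of a connected affine scheme $S$ which is smooth over this stack. After shrinking $S$, we can choose $\psi$ over all of $S$. Since $I$ is trivialised at $P$ and $Q$, its determinant is a unit $\Delta$ on $S$. The \'etale double cover of $S$ defined by a square root of $\Delta/\Delta(o)$ has a rational point. Hence the points of $S(K)$ at which $\Delta/\Delta(o)$ is a square are Zariski dense. One of them lies over $U$, and the claim follows.

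  The untwisted bundle $(\cO \oplus L)^{\oplus n}$ has invariant zero. So $\Phi$ takes at least two values on $U(K)$, a contradiction.
\end{proof}

From now on, let $A := (t_1) \cup (t_2) \in \cohom^2(K)$. If $\sigma$ is a section of the square of a line bundle, then its nonzero values at rational points are well-defined in $K^*/K^{*2}$.

\begin{lemma} \label{curve}
  For every $g \geq 9$, there are a field $K$ as in \eqref{fields}, a curve $C$ of genus $g$ over $K$ and distinct points $P, Q \in C(K)$ with the following properties:
  \begin{itemize}
   \item[(i)] $\cO(P-Q)$ becomes a square over every quadratic extension of $K$.
   \item[(ii)] There are a line bundle $M$ and a section $\sigma \in \cohom^0(M^2)$ with reduced zero divisor $D$, such that the residue field of every point of $D$ splits $A$, and $\sigma(P) \sigma(Q) = t_3$ in $K^*/K^{*2}$.
  \end{itemize}
\end{lemma}
\begin{proof}
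  We begin with $g = 9$ and $K = K_0$. Put $a_0 := t_1$, $a_1 := t_2$, $a_2 := t_1 t_2$ and
  \begin{align*}
    p(x) &:= (x-3) \prod_{i=0}^2 (x-i) \big( (x-i)^2 - a_i (1+t_3)^2 \big),\\
    q(x) &:= \prod_{i=0}^2 \big( (x-i)^2 - a_i \big).
  \end{align*}
  These polynomials are monic, separable and coprime, of degrees $10$ and $6$. For each root $\theta$ of $p$, consider the field
  \begin{equation*}
    K_{\theta} := K\big( \theta, \sqrt{t_3 \, q(\theta)} \big).
  \end{equation*}
  In every finite extension of $K$, the units for the natural valuation of rank $3$ are squares, as the residue field is $\mathbb{C}$. The factor $(\theta-j)^2 - a_j$ of $q(\theta)$ is such a unit unless $\theta$ reduces to $j$. The exceptional factor equals $-a_i$ for $\theta = i$, and $a_i t_3 (2+t_3)$ for $\theta = i \pm (1+t_3)\sqrt{a_i}$. Therefore
  \begin{equation*}
    K_{\theta} = \begin{cases}
      K(\sqrt{t_3}) & \text{for } \theta = 3,\\
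      K(\sqrt{t_3 a_i}) & \text{for } \theta = i \in \{0,1,2\},\\
      K(\sqrt{a_i}) & \text{for } \theta = i \pm (1+t_3)\sqrt{a_i}.
    \end{cases}
  \end{equation*}
  All seven quadratic extensions of $K$ occur in this list.

  Let $f := p^2 - t_3^{2m+1} q$ for a large integer $m$. As $m \to \infty$, the polynomial $t_3^{-2m} f(\theta + t_3^m X)$ converges $t_3$-adically to
  \begin{equation*}
    p'(\theta)^2 X^2 - t_3 \, q(\theta),
  \end{equation*}
  which has two simple roots in $K_{\theta}$. By Hensel's lemma, $f$ has two distinct roots in $K_{\theta}$ close to each $\theta$ once $m$ is large. So $f$ is monic and separable of degree $20$, and it has a root in every quadratic extension of $K$.

  Let $C$ be the smooth projective curve $y^2 = f(x)$ of genus $9$. Let $P$ and $Q$ be its points at infinity, where $y/x^{10}$ takes the values $1$ and $-1$, respectively. Over each quadratic extension of $K$, there is a rational Weierstrass point $P'$. From $P + Q \sim 2P'$ we get $P - Q \sim 2(P - P')$, which proves (i).

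  For (ii), put $\sigma := y - p(x)$. The identity $(y-p)(y+p) = -t_3^{2m+1} q$ shows that
  \begin{equation*}
    \mathrm{div}(\sigma) = D + 4P - 10Q,
  \end{equation*}
  where $D$ maps isomorphically to the zero scheme of $q$. Its residue fields $K(\sqrt{a_i})$ split $A$, since $-1$ is a square. The leading term of $\sigma$ is $-\frac{1}{2} t_3^{2m+1} x^{-4}$ at $P$, and $-2x^{10}$ at $Q$. So (ii) holds with $M := \cO(5Q - 2P)$.

  Now let $g > 9$. Choose a further rational point on the curve just constructed, and attach there a pointed smooth curve of genus $g-9$ over $K_0$. The result is a stable curve $C_0$. We extend line bundles from the component of genus $9$ to $C_0$ by making them trivial on the other component. By \cite[\S 1]{DM}, $C_0$ is the special fibre of a flat projective curve $\mathcal{C}$ over $K_0[[z]]$ with smooth generic fibre. Hensel's lemma lifts $P$, $Q$ and $D$ to disjoint divisors $\mathcal{P}$, $\mathcal{Q}$ and $\mathcal{D}$ which are finite \'etale over $K_0[[z]]$.

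  The restriction map $\Pic(\mathcal{C}) \to \Pic(C_0)$ is surjective with uniquely $2$-divisible kernel. Indeed, each infinitesimal step is surjective with kernel $\cohom^1(C_0, \cO)$, and Grothendieck's existence theorem lets us pass to the limit. So for any line bundle on $\mathcal{C}$, every square root of its restriction to $C_0$ extends to a square root on $\mathcal{C}$. The same holds over $K'[[z]]$ for each quadratic extension $K'/K_0$.

  It follows that $\cO(\mathcal{P} - \mathcal{Q})$ is a square over each $K'[[z]]$, and that $\cO(\mathcal{D}) \cong \mathcal{M}^2$ for an extension $\mathcal{M}$ of $M$. On the component of genus $9$, the canonical section of $\cO(\mathcal{D})$ restricts to a nonzero constant multiple of $\sigma$. The product of its values along $\mathcal{P}$ and $\mathcal{Q}$ is thus a unit in $K_0[[z]]$ with square class $t_3$. Hence the generic fibre of $\mathcal{C}$, extended to the second field in \eqref{fields}, satisfies (i) and (ii).
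\end{proof}

\begin{thm} \label{converse}
  Let $g \geq 9$, $n \geq 1$ and $d$ be integers with $nd$ even. Then there are a field $K \supseteq \mathbb{C}$, a curve $C$ of genus $g$ over $K$ with infinitely many rational points, and a line bundle $L$ of degree $d$ on $C$ such that $\Symcoarse_{2n,L}$ is not retract rational over $K$. In particular, it is not stably rational over $K$.
\end{thm}
\begin{proof}
  Take the data of Lemma \ref{curve}. The set $C(K)$ is infinite, so we can choose a third rational point $R$. Put $L := \cO(dR)$. By Proposition \ref{criterion}, it suffices to construct an $A$-twisted symplectic bundle $E$ with $\Phi(E) \neq 0$.

  Let $W$ be an $A$-twisted vector space of rank $2$ over $K$, and fix a generator of $\det(W)$. Since $A$ splits at each point $x \in D$, the fibre of $W \otimes M$ at $x$ has a twisted quotient $W_x$ of rank one. Put
  \begin{equation*}
    E_1 := \ker \Big( W \otimes M \longto \bigoplus_{x \in D} W_x \Big).
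  \end{equation*}
  The section $\sigma$ trivialises $\det(E_1) = M^2(-D)$, which makes $E_1$ a twisted symplectic bundle with values in $\cO$. Generators of $M_P$ and $M_Q$ give an isomorphism $(E_1)_P \to (E_1)_Q$ whose determinant has the square class $\sigma(P)\sigma(Q) = t_3$.

  Let $E'$ be the orthogonal sum of $E_1$ and $n-1$ copies of the constant twisted symplectic bundle with fibre $(E_1)_R$. If $d$ is even, we put $E := E'(\frac{d}{2} R)$.

  If $d$ is odd, then $n$ is even. So the fibre $E'_R$ is the orthogonal sum of two copies of one twisted symplectic space, and the graph of multiplication by $\sqrt{-1}$ is a Lagrangian subspace of it. Let $E'' \subseteq E'$ consist of the sections whose value at $R$ lies in this subspace. The restricted form on $E''$ has values in $\cO(-R)$, and it is nowhere degenerate because $\deg(E'') = -n$. We put $E := E''(\frac{d+1}{2} R)$.

  In both cases, $E$ has values in $L$ and agrees with $E'$ away from $R$. Using the identity on the constant summands, we obtain
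  \begin{equation*}
    \Phi(E) = (t_1) \cup (t_2) \cup (t_3) \neq 0. \qedhere
  \end{equation*}
\end{proof}

\begin{rem}
  A point $y$ with $\Phi(y) \neq 0$ has a nontrivial Brauer class, so it does not lift to a $K$-point of $\Sympl_{2n,L}$. Theorem \ref{converse} is therefore consistent with the $\Aa^1$-connectedness of this stack proved in \cite{DP}.
\end{rem}

\end{document}
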